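# Skew-orthogonal polynomials for real asymmetric random matrices, without Pfaffians or matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Kieburg and Phillips expressed the skew-orthogonal polynomials of real asymmetric ensembles, and their Cauchy transforms, as ensemble averages for arbitrary weights. For the chiral ensemble they identified these polynomials in terms of Laguerre polynomials. We give short, independent proofs of both results. The first follows from one partial fraction expansion. The second follows from a Poisson formula that expresses the weight of a complex pair through the weight of two real eigenvalues. This proof also gives the norms, and it works for every real $\nu>-1$.

## 1. The theorems

Let $h$ be a weight on $\mathbb R$ and $g$ a weight on the upper half-plane $\mathbb H$, both with finite absolute moments. Define a complex measure $\omega=\omega_{\mathbb R}+\omega_{\mathbb C}$ on $\mathbb C^2$ by

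$$\int\psi\,d\omega=\iint_{x<y}\psi(x,y)h(x)h(y)\,dx\,dy+2i\int_{\mathbb H}\psi(z,\bar z)g(z)\,d^2z .$$

Its antisymmetrisation is the weight $F$ of [AKP]. The skew product is

$$\langle f,\varphi\rangle=\int\big(f(z_1)\varphi(z_2)-f(z_2)\varphi(z_1)\big)\,d\omega(z_1,z_2).$$

Monic polynomials $q_k$ of degree $k$ are *skew-orthogonal with norms* $\gamma_k\ne0$ if

$$\langle q_{2j},q_{2k}\rangle=\langle q_{2j+1},q_{2k+1}\rangle=0,\qquad \langle q_{2j},q_{2k+1}\rangle=\gamma_k\delta_{jk}.\tag{1}$$

For points $z_1,\dots,z_N$, write

$$\Delta=\prod_{i<j}(z_j-z_i),\qquad \chi(z)=\prod_j(z-z_j),\qquad T=\sum_j z_j .$$

If the points are the eigenvalues of a matrix $J$, then $\chi(z)=\det(z-J)$ and $T=\operatorname{Tr}J$.

The ensemble sums over all ways of splitting $N$ eigenvalues into real ones and conjugate pairs. For an alternating function $\Psi$, put

$$S_N[\Psi]=\sum_{M+2p=N}\int\Psi(x_1,\dots,x_M,z_1,\bar z_1,\dots,z_p,\bar z_p)\prod_{a=1}^M h(x_a)\,dx_a\prod_{b=1}^p 2i\,g(z_b)\,d^2z_b .$$

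The integrals, assumed absolutely convergent, run over $x_1<\dots<x_M$ and over $z_b\in\mathbb H$ with increasing real parts. For symmetric $\Phi$, put

$$Z_N=S_N[\Delta],\qquad \mathbb E_N[\Phi]=S_N[\Phi\Delta]/Z_N,\qquad Z_0=1 .$$

We assume $Z_{2n}\neq0$, so that the averages exist. For nonnegative weights that are not both null, $Z_{2n}>0$ automatically.

**Theorem A** ([AKP, §§3–4]; arbitrary weights).

**(i)** *The ensemble factorises:*

$$S_{2n}[\Psi]=\frac1{n!}\int\Psi(z_1,\dots,z_{2n})\prod_{j=1}^n d\omega(z_{2j-1},z_{2j}).\tag{2}$$

*The same holds for $S_{2n+1}$, with an extra first variable integrated against $h(x)\,dx$.*

**(ii)** *For arbitrary constants $c=c_n$, the polynomials*

$$q_{2n}(z)=\mathbb E_{2n}[\chi(z)],\qquad q_{2n+1}(z)=\mathbb E_{2n}\big[\chi(z)(T+z+c)\big]$$

*are skew-orthogonal, with norms $\gamma_n=Z_{2n+2}/Z_{2n}$.*

**(iii)** *Their Cauchy transforms are*

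$$\Big\langle q_{2n},\frac1{\kappa-z}\Big\rangle=\gamma_n\,\mathbb E_{2n+2}\Big[\frac1{\chi(\kappa)}\Big],\qquad 
\Big\langle q_{2n+1},\frac1{\kappa-z}\Big\rangle=\gamma_n\,\mathbb E_{2n+2}\Big[\frac{T-\kappa+c}{\chi(\kappa)}\Big].$$

*Parts (ii) and (iii) hold for every complex measure $\omega$ with finite absolute moments, if (2) is taken as the definition of $S_{2n}$. This includes the $\beta=4$ ensembles.*

In (iii), $\kappa$ is any point for which polynomial multiples of $1/(\kappa-z_1)$ and of $1/(\kappa-z_2)$ are $\omega$-integrable. For the weights in [AKP], every non-real $\kappa$ qualifies. The last formula is printed in [AKP] with $-c$; linearity in $q_{2n+1}$ shows that the sign must be $+c$.

For the chiral ensemble, let $0<\mu\le1$ and $\eta_\pm=(1\pm\mu^2)/(4\mu^2)$. The weights are

$$\begin{aligned}
h(x)&=2|x|^{\nu/2}K_{\nu/2}(\eta_+|x|)\,e^{\eta_-x},\\
g(z)&=2|z|^\nu e^{\eta_-(z+\bar z)}\int_0^\infty e^{-\eta_+^2\lambda(z^2+\bar z^2)-\frac1{4\lambda}}K_{\nu/2}(2\eta_+^2\lambda|z|^2)\operatorname{erfc}\big(2\eta_+\sqrt\lambda\,\operatorname{Im}z\big)\frac{d\lambda}\lambda .
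\end{aligned}\tag{3}$$

Define the monic polynomials

$$P_k(z)=(\mu^2-1)^k\,k!\,L_k^\nu\Big(\frac z{1-\mu^2}\Big),\qquad Q_k=P_{k+1}-(1+\mu^2)^2k(k+\nu)P_{k-1},$$

where $P_{-1}=0$, and $P_k=z^k$ when $\mu=1$.

**Theorem B** (Laguerre polynomials). *For the weights (3) and every real $\nu>-1$,*

$$\langle P_j,Q_k\rangle=32\pi\mu^2(1+\mu^2)^{2k+\nu+1}\,k!\,\Gamma(k+\nu+1)\,\delta_{jk}\qquad(j,k\ge0).\tag{4}$$

*The polynomials $q_{2n}=P_{2n}$ and $q_{2n+1}=Q_{2n}+c'P_{2n}$, with $c'$ arbitrary, are skew-orthogonal. Their norms $\gamma_n$ are given by (4) with $j=k=2n$.*

For integer $\nu\ge0$, these are the polynomials and norms of [AKP, §5.2].

## 2. Earlier proofs and what is new

**Theorem A.** The formulas in (ii) are due to Eynard [E] and Ghosh–Pandey [GP] for Hermitian ensembles, and to Kanzieper [K] for non-Hermitian $\beta=4$. The proof in [AKP] obtains (i) by integration over alternate variables, or from Sinclair's Pfaffian formula [S]. It obtains (ii) from a generalised de Bruijn formula with bordered Pfaffians and a modified Vandermonde identity; see also [AKMV, App. B]. Part (iii) takes two further calculations and two more determinant identities.

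Here (i) is a count of signs, and all of (ii) and (iii) is read off from one identity. Partial fractions were used for $\beta=2$ Cauchy transforms by Fyodorov and Strahov [FS], and symmetrisation over pairs appears in [AKP, §4.2]. The new point is that these two steps alone give all four formulas and the norms.

**Theorem B.** The proof in [AKP] needs four inputs:

1. the eigenvalue density of the two-matrix model, from a Jacobian calculation [APS2];
2. Theorem A;
3. the average of two characteristic polynomials, from Grassmann integration [APS1];
4. the normalisation constant of the matrix model [APS2].

Forrester [F] and Forrester–Ipsen [FI] later evaluated such matrix averages in other ways for bi-orthogonally invariant ensembles, which here means $\mu=1$. Their arguments still need the eigenvalue density and Theorem A. Recent work on the chiral ensemble [BN] quotes the polynomials from [AKP].

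Forrester and Nagao [FN] verified the Hermite analogue directly, by a long sequence of integrations by parts. In [AKP] a direct verification for (3) is described as an even more formidable task, and I know of none in the literature.

Section 4 gives a direct verification that uses none of the four inputs. Its new ingredients are the Poisson formula (Lemma 1) and a Möbius substitution that removes $\mu$. The pattern of moments in Lemma 2 was known for the Gaussian weight [FN, SK]. The idea of turning a skew product into a diagonal pairing by a tridiagonal operator comes from [AFNM].

## 3. Proof of Theorem A

**(i)** Let $\psi$ be an alternating function of $M\ge2$ real variables. Integrate it over the region

$$x_1<\dots<x_{M-2},\qquad x_{M-1}<x_M .$$

Split this region according to the ranks $a<b$ of $x_{M-1},x_M$ among all $M$ variables. Sorting the variables produces the sign $(-1)^{b-a-1}$. For fixed $b$, the sum of these signs over $a<b$ is $1$ if $b$ is even and $0$ if $b$ is odd. So the integral is $\lfloor M/2\rfloor$ times the fully ordered integral.

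By induction, the ordered integral over $2k$ real eigenvalues is integration against $\omega_{\mathbb R}^{\otimes k}/k!$. With $2k+1$ real eigenvalues, the first variable is left over.

Exchanging two pairs of arguments is an even permutation, so it does not change $\Psi$. Hence the ordered integral over $n-k$ conjugate pairs is integration against $\omega_{\mathbb C}^{\otimes(n-k)}/(n-k)!$. For the same reason, the sum over $k$ is the binomial expansion of $(\omega_{\mathbb R}+\omega_{\mathbb C})^{\otimes n}/n!$.

**(ii) and (iii).** Let $A(x)=1$ or $A(x)=x+c$, and put

$$q(z)=\mathbb E_{2n}\big[\chi(z)A(T+z)\big].$$

This is the monic polynomial $q_{2n}$ or $q_{2n+1}$, respectively. Now take $m=2n+2$ points and expand in partial fractions in $\kappa$:

$$\Delta\,\frac{A(T-\kappa)}{\chi(\kappa)}=\sum_{i=1}^m\frac{R_i}{\kappa-z_i},\tag{5}$$

$$R_i=\frac{\Delta\,A(T-z_i)}{\chi'(z_i)}=(-1)^i\Delta(z_1,\dots,\widehat{z_i},\dots,z_m)\,A(T-z_i).$$

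The hat denotes omission. The $R_i$ are polynomials, so by continuity (5) also holds when points coincide. We claim that, for $\varphi(z)=z^k$ or $\varphi(z)=1/(\kappa-z)$,

$$S_m\Big[\sum_{i=1}^m R_i\,\varphi(z_i)\Big]=Z_{2n}\,\langle q,\varphi\rangle.\tag{6}$$

Use (2) for the left side. Permuting the $n+1$ pairs preserves the measure, $\Delta$, $T$ and $\chi$. So every pair of terms $i=2j-1,2j$ contributes equally. We may therefore keep only the last pair and replace $1/(n+1)!$ by $1/n!$. Since

$$\Delta(z_1,\dots,z_{2n},z)=\Delta(z_1,\dots,z_{2n})\prod_{j\le 2n}(z-z_j),$$

integrating the last two terms over $z_1,\dots,z_{2n}$ gives

$$Z_{2n}\big(q(z_{m-1})\varphi(z_m)-q(z_m)\varphi(z_{m-1})\big).$$

The remaining integration against $\omega$ gives (6).

Take $\varphi=z^k$. Then $\sum_iR_iz_i^k$ is the coefficient of $\kappa^{-k-1}$ in the expansion of (5) at infinity.

- The left side of (5) is $O(\kappa^{-2n-1})$. Hence $q_{2n}$ and $q_{2n+1}$ are skew-orthogonal to all polynomials of degree less than $2n$.
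- For $A=1$ the left side is $\Delta\kappa^{-2n-2}+O(\kappa^{-2n-3})$. Hence $\langle q_{2n},q_{2n+1}\rangle=Z_{2n+2}/Z_{2n}$.

Together with antisymmetry, this proves (ii). Taking $\varphi=1/(\kappa-z)$ in (6) and using (5) gives (iii). ∎

## 4. Proof of Theorem B

We use four classical formulas [DLMF, 7.7.1, 10.32.18, 10.43.19, 18.12.13]:

$$\operatorname{erfc}\xi=\frac2\pi\int_0^\infty\frac{e^{-\xi^2(1+u^2)}}{1+u^2}\,du\qquad(\xi\ge0),\tag{7}$$

$$K_a(x)K_a(y)=\frac12\int_0^\infty e^{-\lambda(x^2+y^2)-\frac1{4\lambda}}K_a(2\lambda xy)\frac{d\lambda}\lambda\qquad(x,y>0),\tag{8}$$

$$\int_0^\infty x^{b-1}K_a(x)\,dx=2^{b-2}\,\Gamma\big(\tfrac{b-a}2\big)\Gamma\big(\tfrac{b+a}2\big)\qquad(b>|a|),\tag{9}$$

$$\sum_{k\ge0}L_k^\nu(x)u^k=(1-u)^{-\nu-1}e^{-xu/(1-u)}\qquad(|u|<1).\tag{10}$$

Let $w$ and $g_0$ be the weights (3) with $\eta_+$ replaced by $1$ and $\eta_-$ by $0$. In particular, $w(x)=2|x|^{\nu/2}K_{\nu/2}(|x|)$ is even. Write $\omega_0$ and $\langle\cdot,\cdot\rangle_0$ for their measure and skew product.

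### Step 1. The complex weight is an average of real weights

For $0<\theta<\pi$ and $\sigma>0$, define the Poisson kernel

$$\Pi(\theta,\sigma)=\frac2\pi\,\frac{\sin\theta\cosh\sigma}{\sin^2\theta+\sinh^2\sigma}=\frac4\pi\sum_{l=1,3,5,\dots}e^{-l\sigma}\sin l\theta .\tag{11}$$

The two expressions agree because both equal $\frac2\pi\operatorname{Im}\big(1/\sinh(\sigma-i\theta)\big)$.

**Lemma 1.** *For $r>0$ and $0<\theta<\pi$,*

$$g_0(re^{i\theta})=\int_0^\infty\Pi(\theta,\sigma)\,w(re^{-\sigma})\,w(re^{\sigma})\,d\sigma .$$

*Proof.* Put $z=re^{i\theta}$, $x=re^{-\sigma}$ and $y=re^\sigma$. In (7), take $\xi=2\sqrt\lambda\,r\sin\theta$ and substitute $u=\sinh\sigma/\sin\theta$. Then $\frac2\pi\frac{du}{1+u^2}=\Pi\,d\sigma$, and

$$\lambda(z^2+\bar z^2)+\xi^2(1+u^2)=\lambda r^2(2+4\sinh^2\sigma)=\lambda(x^2+y^2).$$

Therefore

$$e^{-\lambda(z^2+\bar z^2)}\operatorname{erfc}(2\sqrt\lambda\operatorname{Im}z)=\int_0^\infty\Pi(\theta,\sigma)\,e^{-\lambda(x^2+y^2)}\,d\sigma .$$

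Insert this in the definition of $g_0$ and exchange the integrals, whose integrand is positive. Since $|z|^2=xy$, formula (8) turns the $\lambda$-integral, with its prefactor $2|z|^\nu$, into $w(x)w(y)$. ∎

The lemma also settles convergence. By (8), $w(x)w(y)\le w(\sqrt{xy})^2$ for $x,y>0$. Since $\int_0^\infty\Pi\,d\sigma=1$, we get $0<g_0(z)\le w(|z|)^2$. Moreover, $w$ is $O(|x|^{\min(\nu,0)}\log(1/|x|))$ at $0$ and $O(|x|^{(\nu-1)/2}e^{-|x|})$ at infinity. As $\nu>-1$, it follows that

$$\int e^{\rho(|z_1|+|z_2|)}\,d|\omega_0|<\infty\qquad\text{for every }\rho<1.\tag{12}$$

This justifies the exchanges of integrals, sums and derivatives below.

### Step 2. Skew products of monomials

Put $m_k=\int_{\mathbb R}|x|^kw(x)\,dx$.

**Lemma 2.** *Let $j<k$. Then $\langle z^j,z^k\rangle_0=m_jm_k$ if $j$ is even and $k$ is odd, and $\langle z^j,z^k\rangle_0=0$ otherwise.*

*Proof.* Put

$$U=4\iint_{0<x<y}x^jy^k\,w(x)w(y)\,dx\,dy,\qquad V=4\iint_{0<x<y}x^ky^j\,w(x)w(y)\,dx\,dy,$$

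so that $U+V=m_jm_k$.

The real pairs contribute

$$\iint_{\mathbb R^2}x^jy^k\operatorname{sgn}(y-x)\,w(x)w(y)\,dx\,dy .$$

The sign equals $\operatorname{sgn}y$ where $|x|<|y|$, and $-\operatorname{sgn}x$ where $|x|>|y|$. Since $w$ is even, this contribution is $U$ if $(j,k)$ is (even, odd), $-V$ if $(j,k)$ is (odd, even), and $0$ otherwise.

With $l=k-j$, the complex pairs contribute

$$4\int_0^\infty\!\!\int_0^\pi r^{j+k}\sin(l\theta)\,g_0(re^{i\theta})\,r\,d\theta\,dr .$$

By Lemma 1 and the sine series (11), this is $0$ for even $l$. For odd $l$ it is

$$8\int_0^\infty\!\!\int_0^\infty r^{j+k}e^{-l\sigma}\,w(re^{-\sigma})w(re^\sigma)\,r\,dr\,d\sigma=V,$$

where we substituted $x=re^{-\sigma}$, $y=re^\sigma$, $dx\,dy=2r\,dr\,d\sigma$.

The totals in the three cases are $U+V$, $-V+V$ and $0$. ∎

Put $e_k=z^k/m_k$ and $e_{-1}=0$. By Lemma 2, $\langle e_j,e_l\rangle_0$ equals $1$ for even $j$ and odd $l>j$, equals $-1$ for odd $j$ and even $l<j$, and vanishes otherwise. Hence

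$$\langle e_j,\,e_{k+1}-e_{k-1}\rangle_0=\delta_{jk}.$$

By (9), $m_k=2^{k+1+\nu/2}\,\Gamma(\frac{k+1}2)\Gamma(\frac{k+1+\nu}2)$. Thus $m_{k+1}=k(k+\nu)m_{k-1}$ for $k\ge1$, and the duplication formula gives $m_km_{k+1}=8\pi\,k!\,\Gamma(k+\nu+1)$. Therefore

$$\big\langle z^j,\ z^{k+1}-k(k+\nu)z^{k-1}\big\rangle_0=8\pi\,k!\,\Gamma(k+\nu+1)\,\delta_{jk}.\tag{13}$$

### Step 3. A Möbius substitution turns monomials into Laguerre polynomials

The operator $D_t=(1-t^2)\partial_t-(\nu+1)t$ acts on power series by

$$D_t\sum_kc_k\frac{t^k}{k!}=\sum_k\big(c_{k+1}-k(k+\nu)c_{k-1}\big)\frac{t^k}{k!}.$$

So (13) and the binomial series give, for $|s|,|t|<1$,

$$\langle e^{sz},D_te^{tz}\rangle_0=8\pi\,\Gamma(\nu+1)\,(1-st)^{-\nu-1}.\tag{14}$$

Put $\alpha=1+\mu^2$ and $\tau=\eta_-/\eta_+\in[0,1)$. Then $\alpha\tau=1-\mu^2$ and $\alpha\eta_+(1-\tau^2)=1$. Rescaling the variables in (3) by $\eta_+$ gives

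$$\langle f,\varphi\rangle=\eta_+^{-\nu-2}\,\big\langle e^{\tau z}f(z/\eta_+),\ e^{\tau z}\varphi(z/\eta_+)\big\rangle_0 .\tag{15}$$

Accordingly, set $p_k(z)=\alpha^{-k}e^{\tau z}P_k(z/\eta_+)$. For small $u,v$, let

$$s=\frac{u+\tau}{1+\tau u},\qquad t=\frac{v+\tau}{1+\tau v}.$$

By (10), or by the exponential series if $\tau=0$,

$$G_u(z):=\sum_kp_k(z)\frac{u^k}{k!}=(1+\tau u)^{-\nu-1}e^{sz}.$$

The substitution satisfies

$$(1-v^2)\frac{dt}{dv}=1-t^2,\qquad v+\frac{\tau(1-v^2)}{1+\tau v}=t,\qquad 1-st=\frac{(1-\tau^2)(1-uv)}{(1+\tau u)(1+\tau v)}.$$

The first two identities give $D_vG_v=(1+\tau v)^{-\nu-1}D_te^{tz}$. With the third, (14) becomes

$$\langle G_u,D_vG_v\rangle_0=(1-\tau^2)^{-\nu-1}\;8\pi\,\Gamma(\nu+1)\,(1-uv)^{-\nu-1}.$$

Comparing coefficients of $u^jv^k$ gives

$$\big\langle p_j,\ p_{k+1}-k(k+\nu)p_{k-1}\big\rangle_0=(\alpha\eta_+)^{\nu+1}\,8\pi\,k!\,\Gamma(k+\nu+1)\,\delta_{jk}.$$

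By (15), the left side equals $\eta_+^{\nu+2}\alpha^{-j-k-1}\langle P_j,Q_k\rangle$. Since $\alpha/\eta_+=4\mu^2$, this proves (4).

It remains to check (1), first with $c'=0$.

- The products $\langle P_{2j},Q_{2k}\rangle$ are given by (4).
- We have $\langle Q_{2j},Q_{2k}\rangle=0$, because $Q_{2j}$ involves only $P_i$ with $i$ odd.
- The relation $\langle P_{2j},Q_{2k+1}\rangle=0$ makes $\langle P_{2j},P_{2k+2}\rangle$ a multiple of $\langle P_{2j},P_{2k}\rangle$. The latter vanishes for $k=j$, hence for all $k\ge j$, and by antisymmetry for all $k$.

Adding $c'q_{2n}$ to $q_{2n+1}$ preserves (1). ∎

## 5. Remarks

**Earlier inputs become consequences.** Since the norms are nonzero, skew-orthogonal polynomials are unique up to adding a multiple of $q_{2n}$ to $q_{2n+1}$. For the chiral weights, Theorems A and B therefore give $\mathbb E_{2n}[\chi(z)]=P_{2n}(z)$ and $Z_{2n}=\gamma_0\cdots\gamma_{n-1}$, with the $\gamma_k$ explicit. In [AKP] these values come from the matrix model. The partition function there is $n!\,Z_{2n}$.

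**Scope.** Theorem A covers all the weights of [AKP], including those with mass terms. That paper has two further applications, which we do not repeat: a rederivation of the Hermite polynomials of [FN], and explicit Pfaffian formulas for the polynomials with masses in terms of those of Theorem B.

## References

- [AFNM] M. Adler, P. J. Forrester, T. Nagao, P. van Moerbeke, *Classical skew orthogonal polynomials and random matrices*, J. Stat. Phys. 99 (2000) 141.
- [AKMV] G. Akemann, M. Kieburg, A. Mielke, P. Vidal, *Preserving topology while breaking chirality: from chiral orthogonal to anti-symmetric Hermitian ensemble*, arXiv:1806.10977.
- [AKP] G. Akemann, M. Kieburg, M. J. Phillips, *Skew-orthogonal Laguerre polynomials for chiral real asymmetric random matrices*, arXiv:1005.2983.
- [APS1] G. Akemann, M. J. Phillips, H.-J. Sommers, *Characteristic polynomials in real Ginibre ensembles*, J. Phys. A 42 (2009) 012001.
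- [APS2] G. Akemann, M. J. Phillips, H.-J. Sommers, *The chiral Gaussian two-matrix ensemble of real asymmetric matrices*, J. Phys. A 43 (2010) 085211.
- [BN] S.-S. Byun, K. Noda, *Real eigenvalues of asymmetric Wishart matrices: expected number, global density and integrable structure*, arXiv:2503.14942.
- [DLMF] *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.
- [E] B. Eynard, *Asymptotics of skew orthogonal polynomials*, J. Phys. A 34 (2001) 7591.
- [F] P. J. Forrester, *Skew orthogonal polynomials for the real and quaternion real Ginibre ensembles and generalizations*, arXiv:1302.2638.
- [FI] P. J. Forrester, J. R. Ipsen, *Real eigenvalue statistics for products of asymmetric real Gaussian matrices*, arXiv:1608.04097.
- [FN] P. J. Forrester, T. Nagao, *Skew orthogonal polynomials and the partly symmetric real Ginibre ensemble*, J. Phys. A 41 (2008) 375003.
- [FS] Y. V. Fyodorov, E. Strahov, *An exact formula for general spectral correlation function of random Hermitian matrices*, arXiv:math-ph/0204051.
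- [GP] S. Ghosh, A. Pandey, *Skew-orthogonal polynomials and random-matrix ensembles*, Phys. Rev. E 65 (2002) 046221.
- [K] E. Kanzieper, *Eigenvalue correlations in non-Hermitean symplectic random matrices*, J. Phys. A 35 (2002) 6631.
- [S] C. D. Sinclair, *Averages over Ginibre's ensemble of random real matrices*, arXiv:math-ph/0605006.
- [SK] H.-J. Sommers, B. A. Khoruzhenko, *Schur function averages for the real Ginibre ensemble*, arXiv:0903.5071.
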